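\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\check R}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Frac}{Frac}
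\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Separation of variables for the elliptic $\mathfrak{gl}_n$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We separate variables in the quantum integrable system defined by Belavin's elliptic $R$-matrix, in every rank and for every length of the chain. For a generic deformation parameter, the skew field of the $RLL$ algebra, extended by one elliptic variable, is a skew field of symmetric elliptic difference operators in $g$ variables, where $g$ is the genus of the spectral curve. Each pair of separated variables satisfies the Baxter equation, and the transfer matrices become the determinantal Hamiltonians of Enriquez and Rubtsov. The construction also applies to the elliptic Ruijsenaars system.
\end{abstract}

\maketitle

\subsection*{Introduction}

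There are two general ways to produce commuting quantum Hamiltonians. One takes traces of a matrix satisfying the $RLL$ relations. The other, due to Enriquez and Rubtsov \cite{ER} and to Babelon and Talon \cite{BT}, solves $g$ copies of a linear equation written in $g$ commuting copies of an algebra. It quantizes the Beauville--Mukai systems on symmetric powers of surfaces, and its variables are separated from the start.

Odesskii and Rubtsov \cite{OR} applied the second method to elliptic algebras. After comparing their Hamiltonians with the antiperiodic SOS model, they suggested that the two methods should be equivalent. We prove such an equivalence for Belavin's $R$-matrix of any size $n$. This amounts to a separation of variables, in Sklyanin's sense \cite{S3}, for the elliptic $\mathfrak{gl}_n$ chain.

The classical problem was solved by Hurtubise and Markman \cite{HM}, who related the leaves of the elliptic Sklyanin bracket to Hilbert schemes of a ruled surface. In the quantum case, Sklyanin treated the Yangians of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ \cite{S2,S3}. Smirnov \cite{Sm} constructed canonical pairs for $U_q(\widehat{\mathfrak{sl}}_n)$, leaving aside the Baxter equation and the completeness of the variables. Chervov and Falqui \cite{CF} conjectured a construction with both properties for the Yangian. In finite-dimensional modules over the rational and trigonometric algebras, separating bases are now well understood \cite{GLS,MN,RV}. For elliptic models with $n=2$ we mention the elliptic Gaudin model \cite{ST} and the antiperiodic SOS model \cite{FS}. We know of no earlier construction of quantum separated variables for Belavin's $R$-matrix with $n\geq3$.

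Our main result is Theorem \ref{main}. Let $\cA$ be the algebra generated by the coefficients of an elliptic $L$-operator with $d$ poles, let $t_k(u)$ be its fused transfer matrices, and put $g=\frac12n(n-1)d+1$. We adjoin to $\cA$ a point $\la$ of the elliptic curve, shifted by the generators. For all values of the deformation parameter $\eta$ outside a countable set, we construct $g$ mutually commuting pairs $(x_i,y_i)$, in which $y_i$ shifts the point $x_i$ by $-\eta$. They satisfy the operator form of the Baxter equation
$$
\sum_{k=0}^n(-1)^k\,t_k(x)\,\psi(x-k\eta)=0 .
$$
They are also complete: the symmetric rational expressions in the $x_i,y_i$ and $\la$ form exactly the skew field of the extended algebra. The point $n\la$ is the sum of the $x_i$, up to a constant.

Classically, the separated variables are the common zeros of one row of the adjugate of $1-yL(x)$; see \cite{KNS}. We use the quantum version of this row, which exists by the theory of Manin matrices \cite{CF}. The main step is an exchange relation between two copies of the row. Relations with an enlarged quantum space already occur in \cite{Sm}, but ours is obtained differently. We derive it from the commutativity of the transfer matrices of a chain with $m\geq2$ additional sites, and then continue it to $m=0$. The commutation relations of the separated variables follow by a flatness argument, and their completeness by a Fourier--Mukai transform.

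Sections 1 and 2 collect what we need about difference operators and elliptic algebras. Section 3 contains the main theorem and its proof, and Section 4 gives examples.

\section{Commuting families and difference operators}

All fields have characteristic zero.

\subsection{Determinantal Hamiltonians}

Let $W$ be an algebra over a field $K$, and suppose that $W^{\otimes g}$ lies in a skew field. For $F\in W$, write $F^{(i)}$ for its copy in the $i$-th factor. Take $F_0,\dots,F_g\in W$ with $F_1,\dots,F_g$ linearly independent. Put $\Delta_0=\det(F^{(i)}_\alpha)_{1\le i,\alpha\le g}$, and let $\Delta_\alpha$ be obtained by replacing $F_\alpha$ with $F_0$. Entries in different rows commute, so these determinants are well defined.

\begin{lemma}[\cite{ER}]\label{cramer}
The system $F_0^{(i)}+\sum_{\alpha=1}^gF_\alpha^{(i)}H_\alpha=0$, $1\le i\le g$, has the unique solution $H_\alpha=-\Delta_0^{-1}\Delta_\alpha$.
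\end{lemma}

\begin{proof}
The element $\Delta_0$ is the antisymmetrization of $F_1\otimes\dots\otimes F_g$, so it is nonzero. If $e_1,\dots,e_g$ are Grassmann variables, the elements $\phi_\alpha=\sum_ie_iF^{(i)}_\alpha$ anticommute. Multiplying $\phi_0+\sum\phi_\beta H_\beta=0$ on the left by the product of the $\phi_\beta$ with $\beta\neq0,\alpha$ gives the formula. The case $F_0=0$ shows that the matrix of the system is invertible.
\end{proof}

The theorem of \cite{ER,BT} states that the $H_\alpha$ commute. We call them the \emph{Enriquez--Rubtsov Hamiltonians} of $F_0,\dots,F_g$.

\subsection{Symmetric difference operators}

Let $\cE$ be an elliptic curve over $K$, let $h\in\cE(K)$ have infinite order, and put $\eta=nh$. For $\eps\in\cE(K)$ define
$$
Y=\{(x_1,\dots,x_g,\la)\in\cE^{g+1}:\ x_1+\dots+x_g=n\la+\eps\}.
$$
This is an irreducible finite cover of $\cE^g$. Let $Z$ be $Y$ or $\cE^g$. Adjoin to $K(Z)$ commuting elements $y_1,\dots,y_g$ with
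\begin{equation}\label{weyl}
y_if(x_1,\dots,x_g,\la)=f(x_1,\dots,x_i-\eta,\dots,x_g,\la-h)\,y_i,
\end{equation}
where $\la$ is omitted if $Z=\cE^g$. We write $\cF_K(Z)$ for the skew field of fractions. The group $S_g$ acts on it by permuting the pairs $(x_i,y_i)$.

\begin{lemma}\label{diff}
\textup{(i)} The ring $K(Z)[y_1^{\pm1},\dots,y_g^{\pm1}]$ is simple. The field $K(Z)$ is its own centralizer in $\cF_K(Z)$, and the centre of $\cF_K(Z)$ is $K$.

\textup{(ii)} The skew field $\cF_K(Z)^{S_g}$ is generated by $K(Z)^{S_g}$ and any one nonzero symmetric operator $\sum f_iy_i$ with $f_i\in K(Z)$.
\end{lemma}

\begin{proof}
The group $\ZZ^g$ acts faithfully on $K(Z)$, which gives simplicity. The centralizer is found by expanding in iterated Laurent series in the $y_i$. The centre is $K$ because the orbits of $\ZZ^g$ are dense.

For (ii) we use an argument from the theory of Galois orders \cite{FuO}. Let $R$ be the ring generated by the given elements. The left $K(Z)$-space $K(Z)R$ is stable under right multiplication by $R$. Right multiplication by $K(Z)^{S_g}$ is diagonal in the basis of monomials $y^\mu$. Its characters are distinct, since $x-\mu\eta$ is not a permutation of $x-\mu'\eta$ for generic $x$ and $\mu\neq\mu'$. So $K(Z)R$ is spanned by monomials. It contains $1$, and with $y^\mu$ it contains every $y^\mu y_i$. Hence $K(Z)R=K(Z)[y]$, and averaging gives $R=K(Z)[y]^{S_g}$. Finally, invariants of a finite group commute with passage from an Ore domain to its skew field \cite{Fa}.
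\end{proof}

\section{Elliptic algebras}

\subsection{Belavin's $R$-matrix}

Let $\Gamma=\ZZ+\ZZ\tau$ and $\cE=\CC/\Gamma$. Let $\theta$ be the odd theta function, so that $\theta(w+1)=-\theta(w)$ and $\theta(w+\tau)=-e^{-\pi i\tau-2\pi iw}\theta(w)$. Fix $n\geq2$ and put $h=\eta/n$.

Let $V$ be the $n$-dimensional space of entire functions with the same multipliers as $\theta^n$. We write $\ev_p\in V^*$ for evaluation at $p$, and $V_p$ for its kernel, which is always a hyperplane. For $\gamma=a+b\tau\in\Gamma$ put
$$(I_\gamma f)(w)=e^{2\pi ibw}f(w+\gamma/n).$$
These operators form an irreducible projective representation of $\Gamma/n\Gamma$ on $V$.

We use Belavin's $R$-matrix \cite{Be} in the realization of Felder and Pasquier \cite{FP}. For $f\in V\otimes V$ and $\zeta=w_1-w_2+h-u/n$, put
\begin{equation}\label{R}
\begin{split}
(\Rc(u)f)(w_1,w_2)={}&\frac{\theta(\eta)\theta(\zeta+u)}{\theta(\zeta)}\,f\Big(w_1-\frac un,\,w_2+\frac un\Big)\\
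&+\frac{\theta(u)\theta(\zeta-\eta)}{\theta(\zeta)}\,f(w_2-h,\,w_1+h).
\end{split}
\end{equation}
If the $j$-th tensor factor has spectral parameter $u_j$, the substitution $w_j=z_j-u_j/n+jh$ turns this into the operator of Shibukawa and Ueno \cite{SU}. It preserves $V\otimes V$ and satisfies
\begin{gather*}
\Rc_{12}(v)\Rc_{23}(u+v)\Rc_{12}(u)=\Rc_{23}(u)\Rc_{12}(u+v)\Rc_{23}(v),\\
\Rc(u)\Rc(-u)=\theta(\eta+u)\theta(\eta-u).
\end{gather*}
The following properties are read off from \eqref{R}. We have $\Rc(0)=\theta(\eta)$, and the kernel of $\Rc(-\eta)$ is $S^2V$ for $\eta\notin\Gamma$. At $\eta=0$ we have $\Rc(u)=\theta(u)P$, where $P$ is the flip. The operator $\Rc(u)$ commutes with $I_\gamma\otimes I_\gamma$, and $\Rc(u+\gamma)$ is a scalar multiple of $(1\otimes I_\gamma)\Rc(u)(I_\gamma^{-1}\otimes1)$.

Define maps $\Phi_\mu:V_p\to V_{p-\mu+\mu/n}$, holomorphic in $\mu$ and $p$, by
$$
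(\Phi_\mu f)(w)=\frac{\theta(w-\mu/n-p+\mu)}{\theta(w-\mu/n-p)}\,f(w-\mu/n).
$$
Then $\Phi_0$ is the identity and $\Phi_{\mu'}\Phi_\mu=\Phi_{\mu+\mu'}$. Put $\hat R(u)=\Rc(u)/\theta(u)$.

\begin{lemma}\label{eval}
For $\bar v\in V_p$ and $v,v'\in V$ we have
\begin{align}
(\ev_{p+u/n}\otimes1)\,\hat R(u)(\bar v\otimes v)&=v(p+u/n+h)\,\Phi_\eta\bar v,\label{e1}\\
(\ev_{p-h}\otimes1)\,\hat R(-\eta)(v'\otimes v)&=\Phi_\eta\big(v(p)v'-v'(p)v\big).\label{e2}
\end{align}
Moreover, with $\la'=\la-\eta+h$,
\begin{equation}\label{e3}
(\ev_{\la-u_2/n}\otimes\ev_{\la'-u_1/n})\,\Rc(u_1-u_2)=\theta(u_1-u_2+\eta)\,\ev_{\la-u_1/n}\otimes\ev_{\la'-u_2/n}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute in \eqref{R}. In the first two formulas $\zeta=p-w_2+h$, and in \eqref{e1} the first term vanishes. In \eqref{e3} we have $\zeta=\eta$, so the second term vanishes.
\end{proof}

\subsection{$L$-operators and transfer matrices}

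A \emph{solution} is a meromorphic function $L(u)$, with values in $\End V$ tensored with some algebra, such that
\begin{equation}\label{RLL}
\Rc(u-v)L_1(u)L_2(v)=L_1(v)L_2(u)\Rc(u-v).
\end{equation}
We recall the fusion procedure; see \cite{Ch,Ha}. Taking $v=u+\eta$ shows that $L_1(u)L_2(u+\eta)$ preserves $S^2V$. Hence
$$L_1(u-k\eta)L_2(u-(k-1)\eta)\cdots L_k(u-\eta)$$
induces an operator $L^{[k]}(u)$ on the quotient $\Lambda^kV$ of $V^{\otimes k}$. The transfer matrices are $t_k(u)=\tr L^{[k]}(u)$, with $t_0=1$.

By the braid relation, the product of $R$-matrices that interchanges two such groups of factors descends to $\Lambda^kV\otimes\Lambda^lV$. It is generically invertible and intertwines $L^{[k]}(u)\otimes L^{[l]}(v)$ with $L^{[l]}(v)\otimes L^{[k]}(u)$. Therefore $[t_k(u),t_l(v)]=0$. For $(k,l)=(n,1)$ this product commutes with the $I_\gamma$ and so is a scalar. Thus $t_n(u)$ commutes with the entries of $L(v)$.

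Let $\cM$ be the bundle on $\cE$ whose sections are the $\End V$-valued functions with $X(u+\gamma)=I_\gamma X(u)I_\gamma^{-1}$. It is the direct sum of the $n^2$ line bundles of order dividing $n$. Fix an effective divisor $D$ of degree $d\geq1$ and a basis $X_b$ of $\cH=H^0(\cM(D))$. An \emph{$L$-operator} is a solution of the form
$$L(u)=\sum_bX_b(u)\,\ell_b .$$
Let $\cA=\cA_{n,D}(\cE,\eta)$ be the quadratic algebra with the $n^2d$ generators $\ell_b$ and the relations \eqref{RLL}. These algebras were introduced by Sklyanin \cite{S1} for $n=2$, $d=1$, and by Cherednik \cite{Ch} in higher rank. The monodromy matrix of a chain with $d$ sites is a representation of $\cA$.

\subsection{The classical limit}

The next statement is a formal version of the Poincar\'e--Birkhoff--Witt property of elliptic algebras (see \cite{Od}). We include a proof.

\begin{prop}\label{flat}
Over $\CC[[\eta]]$, the algebra $\cA$ is a flat deformation of the polynomial ring $\CC[\cH]$.
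\end{prop}

\begin{proof}
Modulo $\eta$, the relations say that the $\ell_b$ commute. It suffices to lift every linear form on $\cA_m/\eta\cA_m$ to $\cA_m$.

Put $z_i=u_i-u_{i+1}$, and let $\pi_i$ interchange the variables $u_i,u_{i+1}$. On functions of $u_1,\dots,u_m$ with values in $V^{\otimes m}$, the operators
$$r_i=\pi_i\,\Rc_{i,i+1}(z_i)/\theta(z_i+\eta)$$
define an action of $S_m$. Applying a linear form to $L_1(u_1)\cdots L_m(u_m)$ identifies the dual of $\cA_m$ with the set of $X\in\cH^{\otimes m}[[\eta]]$ that commute with the $r_i$. By the quasi-periodicity of $\Rc$, the same condition on local sections of $\cM(D)^{\boxtimes m}[[\eta]]$ defines a sheaf $\cX$ on $\cE^m/S_m$. We claim that $\cX/\eta\cX$ is the sheaf of all symmetric sections of $\cM(D)^{\boxtimes m}$.

The claim is local, and we may drop $D$. Work on an $S_m$-stable union $\Omega\subset\CC^m$ of small polydiscs, on which $u_i-u_j\in\Gamma$ only if $u_i=u_j$. The degenerate Demazure--Lusztig operators
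$$
\hat r_i=r_i+\frac\eta{z_i}(1-r_i)=\frac1{z_i}\Big(\eta-\pi_i\,\Rc_{i,i+1}(z_i)\frac{z_i+\eta}{\theta(z_i+\eta)}\Big)
$$
also satisfy the relations of $S_m$. Since $\Rc(0)=\theta(\eta)$, they preserve $\cN=\cO(\Omega)[[\eta]]\otimes V^{\otimes m}$. Modulo $\eta$ they are the usual transpositions.

By averaging, lift $V^{\otimes m}\subset\cN/\eta\cN$ to a subspace $\cN_0\subset\cN$ stable under the $\hat r_i$. A symmetric section gives an equivariant map $\cN_0\to\cN/\eta\cN$. Lift it to an equivariant map $\cN_0\to\cN$, and extend this linearly over $\cO(\Omega)[[\eta]]$. The extension commutes with $\hat r_i$, because
$$\hat r_if=\pi_i(f)\,\hat r_i+\eta\,(f-\pi_i(f))/z_i$$
for a scalar function $f$. So it commutes with $r_i$, and the claim follows.

Now $H^1(\cM(D))=0$, so $H^1(\cX/\eta\cX)=0$ by the K\"unneth formula. Global sections therefore lift order by order in $\eta$.
\end{proof}

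By a \emph{formal algebra} we mean $\CC[[z_1,\dots,z_r]][[\eta]]$ with an associative product, given by bidifferential operators, that deforms the usual one. It is a complete local noetherian domain, so it has a skew field of fractions. Commuting elements can be substituted into a function holomorphic near their values at the closed point.

Every formal deformation of a polynomial ring is isomorphic to one given by bidifferential operators. So by Proposition \ref{flat}, completing $\cA$ at any point of $\cH$ gives a formal algebra that contains $\cA$.

\section{Separation of variables}

\subsection{The main theorem}

In the algebra $\cA$, the poles of $t_k(u)$ are bounded by
\begin{equation}\label{Dk}
D_k=(D+\eta)+(D+2\eta)+\dots+(D+k\eta),
\end{equation}
where $D+j\eta$ denotes a translate of $D$. Choose a basis $f_{ka}$ of $H^0(\cO(D_k))$ and write $t_k(u)=\sum_af_{ka}(u)H_{ka}$. Let $\cB=\CC(\cE)\otimes\cA$ be the algebra in which
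$$\ell_bf(\la)=f(\la+h)\,\ell_b,\qquad f\in\CC(\cE).$$
The variable $\la$ plays the role of the gauge parameter of the vertex--face correspondence. Put $g=\frac12n(n-1)d+1$. This is the genus of the classical spectral curve.

\begin{thm}\label{main}
Let $n\geq2$ and $d\geq1$. The following holds for all $\eta$ outside a countable subset of $\CC$.

\textup{(i)} The algebra $\cB$ is an Ore domain. The ratios of the $H_{na}$ generate a central subfield $C\subset\Frac\cB$, purely transcendental of degree $nd-1$.

\textup{(ii)} For some $\eps\in\cE$ there is an isomorphism
$$\Frac\cB\simeq\cF_C(Y)^{S_g}$$
which is the identity on $C$ and on functions of $\la$.

\textup{(iii)} Under this isomorphism the Baxter equations hold:
\begin{equation}\label{baxter}
\sum_{k=0}^n\sum_af_{ka}(x_i)\,(-y_i)^k\,H_{ka}=0,\qquad i=1,\dots,g.
\end{equation}
\end{thm}

Write $t_n(u)=f(u)H_{n1}$ with $f\in C(\cE)$. Then \eqref{baxter} is a system of $g$ equations for $g$ unknowns, and Lemma \ref{cramer} gives the following.

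\begin{cor}\label{cor}
The $H_{ka}$ with $1\le k<n$, together with $H_{n1}$, are the Enriquez--Rubtsov Hamiltonians of the operators
$$F_0=1,\qquad f_{ka}(x)(-y)^k\quad(1\le k<n),\qquad f(x)(-y)^n.$$
Conversely, these Enriquez--Rubtsov Hamiltonians are the coefficients of the transfer matrices of an $L$-operator with entries in $\cF_C(Y)$.
\end{cor}

In particular, a vector in a left $\cF_C(Y)$-module is a joint eigenvector of the Hamiltonians if and only if it satisfies the corresponding scalar Baxter equation in each variable.

From now until the last step of the proof, $\eta$ is an indeterminate. Let $\kk\subset\CC((\eta))$ be the field of meromorphic functions of $\eta\in\CC$. Let $L$ be any $L$-operator over a formal algebra $\cS_0$, and let $L^0\in\cH$ be its value at the closed point. Choose $\la^0\in\CC$ and form the formal algebra
$$\cS=\cS_0[[\la-\la^0,\,c-1]],\qquad cf(\la)=f(\la+h)\,c,$$
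where $\la$ and $c$ commute with $\cS_0$. Put $\cK=\Frac\cS$. The elements $\ell_bc$ satisfy the relations of $\cB$. Accordingly, we now define $H_{ka}\in\cK$ by $c^kt_k(u)=\sum_af_{ka}(u)H_{ka}$, with $f_{ka}\in\kk(\cE)$ linearly independent.

\subsection{A row of the adjugate matrix}

Let $\si$ be the shift $\si f(u)=f(u+\eta)\si$, where $u$ and $\si$ commute with $\cS$. Put
$$M=L(u)\,c\,\si,\qquad p=\la-u/n,\qquad s=\ev_p .$$
The element $p$ commutes with the entries of $M$. This is the reason for introducing $\la$ and $c$.

Let $\partial_p:\Lambda^{k+1}V\to\Lambda^kV_p$ be contraction with $\ev_p$ from the right. For example, $\partial_p(v'\wedge v)=v(p)v'-v'(p)v$. For any solution $K$, define a covector $a_k^\mu[K](u,\la)$ on $V$ by
$$
a^\mu_k[K](u,\la)\,v=\tr_{\Lambda^kV}\Big(\omega\mapsto(\Lambda^k\Phi_\mu)\,\partial_p\big(K^{[k]}(u)\omega\wedge v\big)\Big).
$$
Put
$$
A=\sum_{k=0}^{n-1}(-c\si)^k\,a^0_k[L](u,\la),\qquad Q=\sum_{k=0}^n(-c\si)^k\,t_k(u).
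$$
We regard $A$ as a row vector of difference operators.

\begin{lemma}\label{adj}
We have $A(1-M)=Qs$. Modulo $\eta$, the row $A$ equals $s\adj(1-M)$.
\end{lemma}

\begin{proof}
Locally in $p$, choose a basis $e_1,\dots,e_{n-1}$ of $V_p$ and a vector $e_n$ with $s(e_n)=1$, all depending only on $p$. Their coordinates commute with the entries of $M$. The operator $M_1M_2$ preserves $S^2V$, and so does $M_1+M_2$. Hence $N=1-M$ satisfies $Nv\wedge Nv=0$ for every linear combination $v$ of the $e_j$ with constant coefficients.

Since $M$ induces $(c\si)^kL^{[k]}(u)$ on $\Lambda^kV$, expansion in powers of $M$ gives
\begin{align*}
Ne_1\wedge\dots\wedge Ne_{n-1}\wedge v&=(e_1\wedge\dots\wedge e_n)\,Av,\\
Ne_1\wedge\dots\wedge Ne_n&=(e_1\wedge\dots\wedge e_n)\,Q.
\end{align*}
The first formula gives the classical limit. Taking $v=Ne_j$ in it gives $ANe_j=\delta_{jn}Q$.
\end{proof}

\subsection{The exchange relation}

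Let $A_1,A_2$ be the copies of $A$ in the variables $(u_1,\si_1)$ and $(u_2,\si_2)$, with the same $\la$ and $c$.

\begin{prop}\label{exchange}
There is a matrix of difference operators $G_{12}:V\otimes V\to V$ such that
\begin{equation}\label{ex}
A_1G_{12}=A_2G_{21}\,\frac{\Rc(u_1-u_2)}{\theta(u_1-u_2+\eta)}
\end{equation}
and $G_{12}(v\otimes v')\equiv v\cdot A_2v'$ modulo $\eta$. Here $G_{21}$ is obtained from $G_{12}$ by interchanging the two pairs of variables. The coefficients of $G_{12}$ are regular at $\eta=0$ whenever $u_1,u_2$ are distinct points of $\cE\setminus D$.
\end{prop}

\begin{proof}
\emph{Step 1: adding sites.} Put $R=P\hat R$. For general $u_1,\dots,u_m$, the product
$$L^{u_1\dots u_m}(u)=R_{0m}(u-u_m)\cdots R_{01}(u-u_1)L_0(u)$$
is a solution with entries in $\cS_0\otimes\End V^{\otimes m}$, where $0$ labels the auxiliary space. Let $\tau_k(u)$ be its transfer matrices. They commute, and by clearing the scalar denominators we see that this remains true at $u=u_j$. Put
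$$w_j(\la)=\la-u_j/n-(j-1)(\eta-h),\qquad \varpi_\la=\ev_{w_1(\la)}\otimes\dots\otimes\ev_{w_m(\la)}.$$
We claim that
\begin{equation}\label{sites}
\varpi_{\la-kh}\,\tau_k(u_1)=a_k^{m\eta}[L](u_1,\la)\otimes\ev_{w_2(\la)}\otimes\dots\otimes\ev_{w_m(\la)} .
\end{equation}

An element of $\Lambda^kV$ is first acted on by $L^{[k]}(u_1)$ and then crosses the sites $1,\dots,m$ in turn. Its $i$-th factor crosses site $j$ through $\hat R(u_1-u_j-(k+1-i)\eta)$. The factor $i=1$ is the last to cross, so it is the first to meet the covector.

Put $p=\la-u_1/n$. The space $\Lambda^kV$ is spanned by the elements $\omega=\bar v_1\wedge\dots\wedge\bar v_{k-1}\wedge v'$ with $\bar v_i\in V_p$. The covector at site $1$ is $\ev_{p-kh}$. Apply \eqref{e1} to the factors $1,\dots,k-1$. Each application moves the point of evaluation by $h$, so that \eqref{e2} then applies to the factor $k$. If site $1$ carries the vector $v$, the result is $(\Lambda^k\Phi_\eta)\partial_p(\omega\wedge v)$.

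By induction, the element arriving at site $j\geq2$ lies in $\Lambda^kV_{p_j}$, where $p_j=p-(j-1)(\eta-h)$. We have
$$w_j(\la-kh)=p_j+(u_1-u_j-k\eta)/n,$$
so \eqref{e1} applies to all $k$ factors. The crossing therefore acts by $\Lambda^k\Phi_\eta$ and leaves the covector $\ev_{w_j(\la)}$ at site $j$. Composing these maps and taking the trace proves \eqref{sites}. The argument is valid for any solution in place of $L$.

\emph{Step 2: two transfer matrices.} Let $m\geq2$. Apply \eqref{sites} first to $L$, and then to the solution $L^{u_1}$ with the sites $2,\dots,m$. This gives
$$
\varpi_{\la-(k+l)h}\,\tau_k(u_1)\tau_l(u_2)=\Pi^m_{kl}(u_1,u_2)\otimes\ev_{w_3(\la)}\otimes\dots\otimes\ev_{w_m(\la)},
$$
where
$$
\Pi^m_{kl}(u_1,u_2)=a_k^{m\eta}[L](u_1,\la-lh)\circ a_l^{(m-1)\eta}[L^{u_1}](u_2,\la-\eta+h).
$$
The second factor is a covector on site $2$ whose entries act on site $1$, that is, a map $V\otimes V\to V$.

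Now $\tau_k(u_1)$ and $\tau_l(u_2)$ commute. By the braid relation, $\Rc_{12}(u_1-u_2)$ intertwines $L^{u_1u_2\dots}$ with $L^{u_2u_1\dots}$, and \eqref{e3} relates the two covectors $\varpi$. Hence
\begin{equation}\label{Pi}
\Pi^m_{kl}(u_1,u_2)=\Pi^m_{lk}(u_2,u_1)\,\frac{\Rc(u_1-u_2)}{\theta(u_1-u_2+\eta)} .
\end{equation}

\emph{Step 3: continuation in $m$.} The number $m$ enters \eqref{Pi} only through $\Phi_{m\eta}$ and $\Phi_{(m-1)\eta}$. So the coefficient of each power of $\eta$ is a polynomial in $m$. The identity holds for all integers $m\geq2$, and therefore also for $m=0$. Put
$$G_{12}=\sum_{l=0}^{n-1}(-c\si_2)^l\,a_l^{-\eta}[L^{u_1}](u_2,\la-\eta+h).$$
Since $f(\la)c^l=c^lf(\la-lh)$, we have
$$A_1G_{12}=\sum_{k,l}(-c\si_1)^k(-c\si_2)^l\,\Pi^0_{kl}(u_1,u_2).$$
So \eqref{Pi} gives \eqref{ex}. The regularity of $G_{12}$ is clear from its definition. Its classical limit is as stated, because $R\equiv1$ and $\Phi_{-\eta}\equiv1$ modulo $\eta$.
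\end{proof}

\subsection{Construction of the separated variables}

With $s=\ev_{\la^0-u/n}$, put
$$B(u)=\det\big(s,\ sL^0(u),\ \dots,\ sL^0(u)^{n-1}\big).$$
Call a zero of $B$ \emph{admissible} if it is simple, lies outside $D$, and $L^0$ is invertible there.

\begin{thm}\label{local}
Let $u_1^0,\dots,u^0_m$ be admissible zeros of $B$, distinct modulo $\Gamma$. There are elements $x_i\in\cS$ with values $u_i^0$ at the closed point, and units $y_i\in\cS$, with the following properties.

\textup{(i)} The $x_i$ and $\la$ commute, the $y_i$ commute, and \eqref{weyl} holds.

\textup{(ii)} The substitution $\rho_i:\si^kf(u)\,b\mapsto f(x_i)\,y_i^k\,b$, where $b\in\cS$, annihilates the right ideal generated by the entries of $A$.

\textup{(iii)} The Baxter equation \eqref{baxter} holds for each $i$.
\end{thm}

\begin{proof}
A bar denotes reduction modulo $\eta$. We begin with one admissible zero $u^0$.

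\emph{The classical ideal.} Put $O=\bar\cS[[u-u^0]]$, and let $I\subset O[\si]$ be generated by the entries of $\bar A$. By Lemma \ref{adj}, $I$ contains $\bar Q$, which has degree $n$, constant term $1$ and invertible leading coefficient. The same lemma and the invertibility of $\bar L$ show that, modulo $\bar Q$, the $O$-span of the entries of $\bar A$ is stable under $\si$. Hence $O[\si]/I$ is the cokernel of the $n\times n$ matrix of coefficients of $\bar A$.

The coefficient of $\si^k$ in $\adj(1-\si c\bar L)$ is a monic polynomial of degree $k$ in $c\bar L$. So at the closed point of $\bar\cS$, the determinant of this matrix is $\pm B(u)$. Since the zero is simple, the cokernel is free of rank one over $\bar\cS$. It follows that
$$I=(u-\bar x,\ \si-\bar y)$$
for some $\bar x,\bar y\in\bar\cS$. The element $\bar y$ is a unit, because $\bar Q\in I$. Let $\si^0$ be its value at the closed point.

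\emph{One pair.} Let $\cR$ be the formal algebra $\cS[[u-u^0,\si-\si^0]]$, and let $J$ be the right ideal generated by the entries of $A$. The entries of $\bar A$ are the maximal minors of the restriction of $1-\bar M$ to $V_p$, and they generate an ideal of depth two. By the Hilbert--Burch theorem \cite[Thm.~20.15]{Ei}, their syzygies are generated by the columns $(1-\bar M)e_j$, $j<n$. These lift to $\cR$, since $A(1-M)e_j=0$.

We deduce that
\begin{equation}\label{split}
\cR=J\oplus\cS .
\end{equation}
Indeed, this holds modulo $\eta$, so $\cR=J+\cS$ by completeness. Suppose that $b=Ar$ lies in $\cS$, for a column $r$ over $\cR$. Then $\bar b=0$, and $\bar r$ is a syzygy. After subtracting a lifted syzygy from $r$, we can divide $r$ by $\eta$. Thus $J\cap\cS=\eta(J\cap\cS)$, which forces $J\cap\cS=0$.

Define $x,y\in\cS$ by $u-x\in J$ and $\si-y\in J$. Modulo $J$ we have
$$\si^kf(u)b\equiv y^kf(u)b=f(u)y^kb\equiv f(x)y^kb .$$
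So the substitution in (ii) is the projection onto $\cS$ in \eqref{split}. This proves (ii), and also (iii), because $Q\in J$.

The ideal $J$ contains $[\si-y,u-x]=\eta\si+[y,x]$, so $yx=(x-\eta)y$. Since $p$ commutes with $A$, we have $pJ\subset J$. Hence $J$ contains
$$[p,u-x]=-[\la,x]\qquad\text{and}\qquad[p,\si-y]=h\si-[\la,y].$$
Therefore $[\la,x]=0$ and $y\la=(\la-h)y$.

\emph{Two pairs.} For two of the zeros, adjoin both pairs of variables to $\cS$. Let $J_{12}$ be the right ideal generated by the entries of $A_1$ and $A_2$. The four elements $u_i-\bar x_i$, $\si_i-\bar y_i$ form a regular sequence, so the classical ideals satisfy $I_1\cap I_2=I_1I_2$. The syzygies of $(\bar A_1,\bar A_2)$ are therefore generated by those of each row and by the relations
$$(\bar A_1v)(\bar A_2v')=(\bar A_2v')(\bar A_1v).$$
Applying \eqref{ex} to $v\otimes v'$ lifts these relations. As before, $J_{12}\cap\cS=0$. But $[x_1,x_2]=[u_1-x_1,u_2-x_2]$ lies in this intersection, and so do $[x_1,y_2]$, $[y_1,x_2]$ and $[y_1,y_2]$. This completes the proof of (i).
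\end{proof}

\subsection{Completeness}

So far the $x_i,y_i$ are formal series. We now show that their symmetric functions are rational in $L$ and $\la$, and that $L$ can be recovered from them.

Write $\kk(\la)$ for the field of elliptic functions of $\la$ over $\kk$. Let $\cD\subset\cK$ be the skew field generated by $\kk(\la)$ and the $\ell_bc$. Put $D_0=0$. For $1\le k<n$, let $D_k$ be any divisor that bounds the poles of $L^{[k]}(u)$ and is supported at points $z+j\eta$ with $z\in\cE$, $j\in\ZZ$. One choice is \eqref{Dk}, but special $L$-operators admit smaller divisors. In this subsection $g=1+\sum_{k<n}\deg D_k$.

\begin{thm}\label{global}
Suppose that $B$ has $g$ admissible zeros, distinct modulo $\Gamma$ and different from the points $z$ above. Then, for some $\eps\in\cE(\kk)$, the corresponding $x_i,y_i$ and $\la$ define an embedding $\cF_\kk(Y)\subset\cK$. The skew field $\cD$ contains $\cF_\kk(Y)^{S_g}$, and is generated by it and the $H_{ka}$.
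\end{thm}

\begin{proof}
\emph{Step 1: independence.} The $x_i$ define a point of $\cE^g$ with values in a commutative subfield of $\cK$. By \eqref{weyl}, its Zariski closure over $\kk$ is stable under translation of each coordinate by $\eta$, so it is all of $\cE^g$. By Lemma \ref{diff}(i), we get an embedding $\cF_\kk(\cE^g)\subset\cK$. Put $\cD'=\cF_\kk(\cE^g)^{S_g}$.

\emph{Step 2: the row $A$ as a map of sheaves.} On $\cE$ with coordinate $np$, let $\cU_0$ be the bundle whose sections are the $V$-valued functions with
$$v(p-\gamma/n)=e^{-2\pi ib(p-\gamma/n)}I_\gamma v(p),\qquad\gamma=a+b\tau .$$
The factor is chosen so that $s=\ev_p$ is a surjection $\cU_0\to\cO$. The pullback of $\cU_0$ under multiplication by $n$ is $V\otimes\cO(-n\cdot0)$. Hence $\cU_0$ has degree $-1$. Its endomorphisms are constant matrices commuting with the $I_\gamma$, so it is simple, and therefore stable.

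Put $\nu=n\la$, and let $\cU$ be the pullback of $\cU_0$ to $\cE\times\cE$ under $(u,\nu)\mapsto\nu-u$. Restricting to the generic point in $\nu$ and tensoring over $\kk(\nu)$ gives a sheaf $\cU\otimes_\nu\cD$ on the curve with coordinate $u$. Put $\cG=\bigoplus_{k<n}\si^k\cO(D_k)$.

The covector $a_k^0[L]$ is $s$ composed with an endomorphism of $V$, and this endomorphism depends on $L^{[k]}(u)$ linearly and $GL(V)$-equivariantly. So $A$ defines a map of sheaves of right $\cD$-modules
$$A:\ \cU\otimes_\nu\cD\longrightarrow\cG\otimes_\kk\cD .$$
It is injective, because its matrix is invertible at every general complex value of $u$, where $B(u)\neq0$. By Theorem \ref{local}(ii), its image is annihilated by
$$\rho=(\rho_1,\dots,\rho_g):\ \cG\otimes\cD\longrightarrow\cK^g .$$

Fix a general point $o\in\cE$. Choose functions $w_1,\dots,w_g$, regular outside $o$, with $\det(w_\alpha(u_i^0))\neq0$. We regard them as sections of the summand $\cO$ of $\cG$. The columns $\rho(w_\alpha)$ form an invertible matrix $W$.

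For $m\gg0$, the spaces of sections of $\cU(mo)\otimes_\nu\cD$ and $\cG(mo)\otimes\cD$ have dimensions $nm-1$ and $nm+g-1$ over $\cD$. The image of the first in the second has codimension $g$, while $\ker\rho$ has codimension at least $g$. Consequently
\begin{equation}\label{exact}
\ker\rho=A(\cU\otimes_\nu\cD),\qquad\rho(\cG\otimes\cD)=W\cD^g .
\end{equation}

\emph{Step 3: $\cD'\subset\cD$.} Let $w$ be a section of $\cG$ outside $o$. By \eqref{exact}, the entries of $W^{-1}\rho(w)$ lie in $\cD$. They also lie in $\cD'$, since $S_g$ permutes the rows of $W$ and of $\rho(w)$ in the same way.

Taking $w=fw_\alpha$ and forming a trace, we get $\sum_if(x_i)\in\cD$ for every $f$ regular outside $o$. These sums generate $\kk(\cE^g)^{S_g}$. Taking $w=\si f$, we find a nonzero symmetric operator $\sum f_iy_i$ in $\cD$. By Lemma \ref{diff}(ii), $\cD'\subset\cD$.

\emph{Step 4: descent of $A$ to $\cD'$.} Let $\cV$ be the kernel of $\rho$ on $\cG\otimes\cD'$. The image of this sheaf under $\rho$ is $W\cD'^{\,g}$. So \eqref{exact} identifies $\cV\otimes_{\cD'}\cD$ with $\cU\otimes_\nu\cD$.

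The bundle $\cU$ is a universal family of stable bundles of rank $n$ and degree $-1$. The integral functor $\mathsf F$ with kernel $\cU$ is therefore an equivalence, whose inverse has kernel $\cU^*[1]$ \cite[\S3]{Br}. Both functors apply to quasi-coherent sheaves with a right action of $\cD'$, and commute with $\otimes_{\cD'}\cD$. We have $\cU\otimes_\nu\cD=\mathsf F(\cD)$, where $\cD$ denotes the constant sheaf on which functions of $\nu$ act from the left.

Thus $\cN=\mathsf F^{-1}(\cV)$ satisfies $\cN\otimes_{\cD'}\cD=\cD$. It follows that $\cN$ is a constant subsheaf $\delta\cD'\subset\cD$, with $\delta\neq0$, stable under left multiplication by $\kk(\nu)$. Applying $\mathsf F$ gives
$$\cV=A(\cU\otimes_\nu\delta\cD').$$
Choose a local section $v$ of $\cU\otimes_\nu\kk(\nu)$ with $sv=1$. The coefficient of $\si^0$ in $Av\delta$ is $\delta$, so $\delta\in\cD'$. We conclude that
\begin{equation}\label{desc}
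\kk(\nu)\subset\cD',\qquad A(\cU\otimes_\nu\cD')\subset\cG\otimes\cD'.
\end{equation}

In particular, the point $\eps=\sum x_i-n\la$ has coordinates in $\cF_\kk(\cE^g)$. They are central by \eqref{weyl}, so $\eps\in\cE(\kk)$. Hence $(x,\la)$ is the generic point of $Y$, and $\cF_\kk(Y)$ embeds in $\cK$. By Lemma \ref{diff}(ii), $\cD''=\cF_\kk(Y)^{S_g}$ is generated by $\cD'$ and $\kk(\la)$. So $\cD''\subset\cD$.

\emph{Step 5: recovery of $L$.} A constant basis of $V$, divided by $\theta(p)^n$, is a rational frame of $\cU\otimes_\nu\kk(\la)$. By \eqref{desc}, the coefficients of $A'=A\,\theta(p)^{-n}$ therefore take values in $\cD''$ at all but finitely many points $u\in\cE(\kk)$. Since $p$ commutes with $M$, Lemma \ref{adj} gives
$$A'\,L(u)c=\big(A'-Qs\,\theta(p)^{-n}\big)\si^{-1}.$$
Move the powers of $\si$ to the left, compare coefficients, and give $u$ a general complex value. We obtain a linear system for $L(u)c$ with an invertible matrix over $\cD''$. Its right-hand side lies in the skew field generated by $\cD''$ and the $H_{ka}$. So all the $\ell_bc$ lie in that skew field.
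\end{proof}

\subsection{Proof of Theorem \ref{main}}

We take for $\cS_0$ the completion of $\cA$ at a general point $X=L^0\in\cH$, choose $\la^0$ general, and use the divisors \eqref{Dk}.

\emph{The zeros of $B$.} The map from $\cH$ to the fibre of $\cM(D)$ at $u$ is onto for all but finitely many $u$, and its image always has codimension at most one. This follows from the decomposition of $\cM$ into distinct line bundles of degree zero. Matrices having an eigenspace of dimension greater than one form a set of codimension three. So for general $X$, the value $X(u)$ has only one-dimensional eigenspaces at every $u$. At points of $D$, we take this value in a local trivialization of $\cO(D)$.

Regard $B$ as a section of a line bundle on the surface with coordinates $(u,\la)$. Its degree in $u$ is $1+\binom n2d=g$. It vanishes exactly when an eigenvector of $X(u)$ vanishes at $\la-u/n$. Hence its divisor has no component $u=\text{const}$. For general $u$, $B$ is proportional to $\prod_j\psi_j(\la-u/n)$, where the eigenvectors $\psi_j$ form a general basis of $V$. This product has simple zeros, so the divisor of $B$ is reduced. For general $\la^0$, there are therefore $g$ simple zeros in $u$, and they avoid $D$ and the zeros of $\det X$. Thus Theorems \ref{local} and \ref{global} apply.

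\emph{The central elements.} The differential of $\det:\cH\to H^0(\cO(nD))$ at $X$ is induced by the sheaf map
$$\cM(D)\to\cO(nD),\qquad X'\mapsto\tr(\adj(X)X').$$
This map is onto, because $X$ has corank at most one everywhere. Let $\cM_0\subset\cM$ be the traceless part. The kernel contains $X\cM_0\simeq\cM_0$ as a subsheaf of full rank, and $\cM_0$ has no nonzero map to $\cO$. By Serre duality, the kernel has no $H^1$, so $\det$ is dominant. Hence the $nd$ coefficients of $t_n(u)$ are algebraically independent modulo $\eta$, and so also over $\kk$.

Their ratios generate a purely transcendental extension $C$ of $\kk$ that is central in $\cK$. Since $\cF_\kk(Y)$ has centre $\kk$, it generates together with $C$ a copy of $\cF_C(Y)$. By \eqref{baxter} and Lemma \ref{cramer}, all the $H_{ka}$ lie in $\cF_C(Y)^{S_g}$. Theorem \ref{global} and Lemma \ref{diff}(ii) now give $\cD=\cF_C(Y)^{S_g}$.

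By Proposition \ref{flat}, the map $\ell_b\mapsto\ell_bc$ embeds the algebra $\cB$, taken over $\kk$, in $\cD$. It is a domain of polynomial growth over $\kk(\la)$ on either side, so it is an Ore domain, with skew field $\cD$. This proves the theorem over $\kk$.

\emph{Specialization.} Choose a countable subfield $\kk_1\subset\kk$ over which the following are defined: the curve, $D$, $h$ and $\eps$; a basis of the relations of $\cA$; the $f_{ka}$ and $H_{ka}$; the images of the $\ell_b$ in $\cF_C(Y)$; and expressions for finitely many generators of $\cF_C(Y)^{S_g}$ as fractions of elements of $\cB$. For $\eta_0$ outside a countable set, evaluation at $\eta_0$ is a field embedding $\kk_1\to\CC$, and it takes the relations of $\cA$ onto those of $\cA_{n,D}(\cE,\eta_0)$.

Extend scalars along this embedding and invert the nonzero functions of $\la$. The map $\cB\to\cF_C(Y)^{S_g}$ remains injective, the equations \eqref{baxter} persist, and the image still generates the skew field by Lemma \ref{diff}(ii). So the theorem holds for $\eta=\eta_0$. \qed

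\section{Some examples}

\subsection{The periodic XYZ chain}

For $n=2$, the operator \eqref{R} is Baxter's eight-vertex $R$-matrix, and $g=d+1$. Multiplying \eqref{baxter} on the left by $y_i^{-1}$ gives
$$\sum_af_{1a}(x_i+\eta)H_{1a}=y_i^{-1}+f(x_i+\eta)\,y_i\,H_{21}.$$
The left side is the periodic transfer matrix $\tr L(u)$, with $u=x_i$ substituted from the left. So its values at the separated coordinates are sums of two opposite shifts, as in the antiperiodic SOS model of \cite{FS,OR}. For $d=1$, Theorem \ref{main} describes the extended Sklyanin algebra by symmetric difference operators in two variables.

\subsection{The elliptic Ruijsenaars system}

Let $\mathsf T_i$ be the shift $z_i\mapsto z_i-\eta$. The Ruijsenaars operators \cite{Ru} with coupling $\kappa$ are
$$
\mathsf M_k=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{\theta(z_i-z_j+\kappa)}{\theta(z_i-z_j)}\ \prod_{i\in I}\mathsf T_i,\qquad I\subset\{1,\dots,n\}.
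$$
The classical system was separated in \cite{KNS}, and the trigonometric quantum system with three particles in \cite{KS}. In the next statement $\eta$ is an indeterminate.

\begin{thm}\label{ruij}
Let $n\geq2$, and let $\kappa$ lie outside a certain discrete subset of $\CC$. Put $\varphi(u)=\theta(u)/\theta(u-\kappa)$ and $\la=-\frac1n\sum z_j$. There are $n$ pairs of separated variables $(x_i,y_i)$ such that, with $\tilde y_i=y_i\varphi(x_i)$,
$$\sum_{k=0}^n(-\tilde y_i)^k\,\frac{\theta(x_i-k\kappa)}{\theta(x_i)}\,\mathsf M_k=0,\qquad i=1,\dots,n.$$
The elements of $\cF_\kk(Y)^{S_n}$ are fractions of difference operators in $z_1,\dots,z_n$. They include all the $\mathsf M_k$ and all symmetric elliptic functions of the $z_j$.
\end{thm}

\begin{proof}
We recall Hasegawa's $L$-operator \cite{Ha} in our notation. Let $q_1+\dots+q_n=0$, and let $T_i$ be the shift $q_j\mapsto q_j-\eta\delta_{ij}+h$. Put $\xi_i(u,q)=\ev_{q_i-u/n}$, and let $\psi_i(u,q)$ be the dual basis of $V$. Define
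$$L(u)=\varphi(u)\sum_i\psi_i(u,q)\otimes\xi_i(u,q+\kappa)\,T_i ,$$
where $\kappa$ is added to every $q_j$. This matrix has the periodicity of $\cM$ and one simple pole, at $\kappa$.

By \eqref{R}, the operator $\Rc(u-v)$ transforms the covectors
$$\xi_{ij}=\ev_{q_i-u/n}\otimes\ev_{q_j-\eta\delta_{ij}+h-v/n}$$
by a matrix that mixes only $ij$ with $ji$ and depends on $q$ only through the differences $q_i-q_j$. So this matrix is the same for $q$ and $q+\kappa$, which gives \eqref{RLL}.

Put $a=u-k\eta$. For distinct indices and spectral parameters $a,a+\eta,\dots$, the analogous covectors on $V^{\otimes k}$ are tensor products of the $\xi_i(a,q)$. Hence
$$L^{[k]}(u)=\varphi_k(u)\sum_{|I|=k}\psi_I(a,q)\otimes\xi_I(a,q+\kappa)\prod_{i\in I}T_i,\qquad\varphi_k(u)=\prod_{j=1}^k\varphi(u-j\eta),$$
where $\psi_I$ and $\xi_I$ are exterior products. For arbitrary $q$, the determinant of the $\xi_i(a,q)$ is proportional to $\theta(\sum q_i-a)\prod_{i<j}\theta(q_i-q_j)$. So $\psi_I$ has only a simple pole, at $a=0$. We may therefore take $D_k=[k\eta]-\operatorname{div}\varphi_k$, which gives $g=n$.

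Put $z_j=q_j-\la$, so that $T_ic=\mathsf T_i$. The same determinant formula gives
$$c^kt_k(u)=\varphi_k(u)\,\frac{\theta(u-k\eta-k\kappa)}{\theta(u-k\eta)}\,\mathsf M_k .$$

Complete the algebra of the $q_i,T_i$ at a general point. The function $\theta(u)^{n-1}\varphi(u)^{-\binom n2}B(u)$ is a theta function of order $n$ in $u$, entire in $\kappa$. At $\kappa=0$ the matrix $L^0$ is diagonal in the basis $\psi_i$, and this function is a nonzero multiple of $\prod_j\theta(u+q_j-\la^0)$. So for $\kappa$ outside a discrete set, its zeros are simple and different from $0,\kappa,n\kappa$. Theorems \ref{local} and \ref{global} then apply.

Equation \eqref{baxter} takes the stated form, because $\tilde y_i^{\,k}=\varphi_k(x_i)y_i^k$. By Lemma \ref{cramer}, the $\mathsf M_k$ lie in $\cF_\kk(Y)^{S_n}$, and so $\cD=\cF_\kk(Y)^{S_n}$. Finally, $L(0)$ is the vector $\prod_j\theta(w-q_j)\in V$ multiplied on the right by a nonzero row of operators. Hence $\cD$ contains the ratios of the coordinates of this vector. These ratios generate the symmetric elliptic functions of $q$, and together with $\kk(\la)$ they give those of $z$.
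\end{proof}

\section{Discussion and open problems}

The proof does not determine the exceptional set in Theorem \ref{main}. We expect the theorem to hold whenever $\eta$ has infinite order on $\cE$.

Our separation of variables is an isomorphism of skew fields. To use it in a given representation, one has to control the denominators. For a finite-dimensional module this should lead to a basis comparable with those of \cite{MN,RV}. For the Ruijsenaars system it would be useful to realize Theorem \ref{ruij} by an integral transform, as in \cite{KS}. We have not addressed either question.

Theorem \ref{local} holds for every $L$-operator over a formal algebra, and Theorem \ref{global} needs in addition only a sharp bound on the poles of the $L^{[k]}$ and simple zeros of $B$. They should therefore apply to quantizations of the other symplectic leaves described in \cite{HM}. It is also natural to look for an analogue of the exchange relation \eqref{ex} for the reflection equation, which would give a similar description of open elliptic chains.

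\end{document}
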